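\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Concentration-compactness at the endpoint]{Concentration-compactness at the endpoint for Trudinger--Moser inequalities on Heisenberg groups and existence of extremal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trudinger--Moser inequality; Heisenberg group; concentration-compactness; concentration level; Onofri inequality; extremal function}
\subjclass[2020]{46E35; 35J92; 35H20}

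\begin{abstract}
Let $Q=2n+2$ and $0\le\beta<Q$. We study the concentration-compactness principle for the Trudinger--Moser functional with weight $\rho^{-\beta}$ on the Heisenberg group $\Hn$, both on open sets of finite measure and on the whole group. We enlarge the range of exponents obtained by Li, Lu and Zhu. We also show that their endpoint exponent fails for every nonzero weak limit of norm less than one, which answers a question of theirs.

When the weak limit is zero, we describe the blow-up at the endpoint and determine the optimal concentration level. It is a power of the harmonic radius times the best constant in an Onofri-type inequality on $\Hn$. This constant is attained, and it is strictly larger than the Carleson--Chang value given by radial functions. As an application, we prove that the critical Trudinger--Moser inequalities have extremal functions, on $\Hn$ and on domains of finite measure satisfying a mild condition. No symmetrization is used.
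\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^N$ be a bounded domain and $N'=N/(N-1)$. Functions in $W_0^{1,N}(\Omega)$ need not be bounded, but they are exponentially integrable. Moser \cite{Moser} found the largest $\alpha_N$ for which $\int_\Omega e^{\alpha_N|u|^{N'}}dx$ is bounded on the set $\|\nabla u\|_N\le1$. Lions \cite{Lions} showed that more is true along a sequence with $\|\nabla u_k\|_N=1$ and $u_k\rightharpoonup u\ne0$. In the form proved by \v{C}ern\'y, Cianchi and Hencl \cite{CCH}, his principle reads
\begin{equation}\label{lions}
\sup_k\int_\Omega e^{\alpha_Np|u_k|^{N'}}dx<\infty\qquad\text{for }p<\left(1-\|\nabla u\|_N^N\right)^{-1/(N-1)}.
\end{equation}
A version on $\mathbb R^N$ is due to do \'O, de Souza, de Medeiros and Severo \cite{doO}. Chang and Hang \cite{CH} and Hang \cite{Hang} refined the exponent in terms of the atoms of the defect measure.

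If $u=0$, the endpoint in \eqref{lions} is $p=1$. The integrals are then bounded, and the question is how large their limit can be. Carleson and Chang \cite{CC} answered it for the ball $B$: the concentration level is $|B|(1+e^{1+\frac12+\dots+\frac1{N-1}})$. They deduced that Moser's inequality has an extremal function. This was extended to general domains by Flucher \cite{Flucher} and Lin \cite{Lin}, to the whole space by Ruf \cite{Ruf} and Li and Ruf \cite{LiRuf}, and to singular weights in the plane by Csat\'o and Roy \cite{CR}. See also \cite{AT} for the structure of noncompact sequences. The computations of the concentration level rest on symmetrization or on the explicit solutions of the Liouville equation.

Neither tool is available on the Heisenberg group. There the sharp inequality was proved by Cohn and Lu \cite{CL} on domains of finite measure, by Lam, Lu and Tang \cite{LLT} with singular weights, and by Lam and Lu \cite{LL} on the whole group. Li, Lu and Zhu \cite{LLZ} established the analogue of \eqref{lions} in all these cases; see also \cite{LLZ2,CLZ}. They asked whether the endpoint is admissible on the whole group. Recently Kumar, Lam, Mahanta and Sarkar \cite{KLMS} obtained maximizers on $\Hn$ for weights $\rho^{-\beta}$ with $\beta>0$, under the constraint $\|\nabla u\|_Q^a+\|u\|_Q^b\le1$, provided that the exponent is subcritical or $b<Q$. This leaves out the critical inequality of \cite{LL}, where $a=b=Q$. To our knowledge, neither the concentration level nor the existence of extremals was known for the critical inequalities of \cite{CL,LLT,LL}.

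In this paper we settle the endpoint of the principle of \cite{LLZ}. Theorem \ref{T1} enlarges the range of exponents, in the spirit of \cite{CH,Hang}, and shows that the endpoint fails for every weak limit with $0<\|u\|<1$. Its proof is short. Our main result, Theorem \ref{T2}, treats the remaining case $u=0$. It identifies the blow-up profile, the limit of the functional, and the optimal concentration level. As an application, Theorem \ref{T3} gives extremal functions for the three critical inequalities.

The proofs split the energy of a concentrating function exactly into three parts: an inner renormalized energy, an outer one, and a nonnegative excess on the annulus between them. The optimal inner profile is not radial, and we have no formula for it or for the best constant. No formula is needed. Optimality forces the excess to decay like a power of the radius, while a test function gains the reciprocal of a logarithm, and this rules out concentration.

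Several ingredients are borrowed. The link between the Carleson--Chang level and Onofri's inequality appears in the Euclidean setting in \cite{IM,BCM}. The integrand of the excess is the one in the Onofri inequality of del Pino and Dolbeault \cite{dPD}. Renormalized energies are modelled on \cite{BBH}, and the decay comes from Widman's hole filling \cite{Widman}. Lemma \ref{level} is a level set version of the Adams--Garsia lemma \cite{Adams}. The truncations follow \cite{LL,LLZ}, and vanishing on the whole group is excluded by the scaling argument of Ishiwata \cite{Ishiwata}.

Section \ref{S2} contains the notation, the known results that we use, and the statements. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}.

\section{Preliminaries and statement of the results}\label{S2}

\subsection{Background on Heisenberg groups}

We write points of $\Hn=\mathbb C^n\times\mathbb R$ as $\xi=(z,t)$, $z=x+iy$, with product $(z,t)\circ(z',t')=(z+z',t+t'+2\,\mathrm{Im}(z\cdot\bar z'))$. The symbol $\nabla$ denotes the horizontal gradient, with components $X_j=\partial_{x_j}+2y_j\partial_t$ and $Y_j=\partial_{y_j}-2x_j\partial_t$. Put $Q=2n+2$, $Q'=Q/(Q-1)$ and
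\[
\delta_r(z,t)=(rz,r^2t),\qquad \rho(z,t)=(|z|^4+t^2)^{1/4}.
\]
Let $B_r=\{\rho<r\}$, $B_r(\xi)=\xi\circ B_r$ and $A(r,R)=\{r<\rho<R\}$. The space $HW^{1,Q}(U)$ consists of the $v\in L^Q(U)$ with $|\nabla v|\in L^Q(U)$, and $HW_0^{1,Q}(U)$ is the closure of $C_0^\infty(U)$ in it. We set
\[
E(v;Z)=\int_Z|\nabla v|^Qd\xi,\qquad E(v)=E(v;\Hn).
\]
This energy is invariant under dilations and left translations.

In polar coordinates $d\xi=r^{Q-1}dr\,d\mu$, where $\mu$ is a measure on $\Sigma=\{\rho=1\}$. Let $c_Q=\int_\Sigma|z|^Qd\mu$. We fix $0\le\beta<Q$ and put
\[
\gamma=c_Q^{-\frac1{Q-1}},\quad \alpha_Q=\frac Q\gamma,\quad \alpha=\frac{Q-\beta}\gamma,\quad \sigma=\frac\alpha{Q-1},\quad d\nu=\frac{d\xi}{\rho^{\beta}}.
\]
Thus $\alpha$ is the critical exponent $\alpha_{Q,\beta}$ of \cite{LLZ}. Note that $\nu(Z)\le C|Z|^{1-\beta/Q}$ for every measurable $Z$.

The function $\Gamma=-\gamma\log\rho$ satisfies $|\nabla\Gamma|=\gamma|z|/\rho^2$ and $\mathrm{div}(|\nabla\Gamma|^{Q-2}\nabla\Gamma)=0$ away from $0$; see \cite{BMT}. Define the spherical mean
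\[
\bar v(r)=\frac1{c_Q}\int_\Sigma v(\delta_r\omega)\,|z(\omega)|^Q\,d\mu(\omega).
\]
The divergence theorem gives
\begin{equation}\label{flux}
\int_{A(r,R)}|\nabla\Gamma|^{Q-2}\nabla\Gamma\cdot\nabla v\,d\xi=\bar v(r)-\bar v(R).
\end{equation}
In particular $E(\Gamma;A(r,R))=\gamma\log(R/r)$, and
\begin{equation}\label{trace}
|\bar v(r)-\bar v(R)|\le E(v;A(r,R))^{1/Q}\left(\gamma\log(R/r)\right)^{1/Q'}.
\end{equation}
Averaging \eqref{trace} over one of the radii shows that $\bar v(r)$ and $\bar v(R)$ extend to bounded linear functionals on $HW^{1,Q}(A(r,R))$. Both formulas remain valid on that space.

We treat two settings together.
\begin{itemize}
\item[(D)] $\Omega$ is a nonempty open set of finite measure, $X=HW_0^{1,Q}(\Omega)$, $\tau=0$ and $m=1$. Functions are extended by zero.
\item[(H)] $\Omega=\Hn$, $X=HW^{1,Q}(\Hn)$, $\tau=1$ and $m=Q-1$.
\end{itemize}
In both we put
\[
\|u\|^Q=E(u)+\tau\int_{\Hn}|u|^Qd\xi,\qquad \Phi(s)=\sum_{j\ge m}\frac{s^j}{j!},\qquad F_p(u)=\int_\Omega\Phi(\alpha p|u|^{Q'})\,d\nu,
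\]
and $F=F_1$. In setting (D), $F_p$ differs from the usual exponential integral by the constant $\nu(\Omega)$.

The letters $C,c,a$ denote positive constants that may change from line to line; $a$ is used for small exponents.

\subsection{Some useful known results on Heisenberg groups}

\begin{lemma}[\cite{CL,LLT}]\label{TM}
If $U$ is open, $|U|<\infty$, $w\in HW_0^{1,Q}(U)$ and $E(w)\le1$, then
$\int_Ue^{\alpha|w|^{Q'}}d\nu\le C(Q,\beta)|U|^{1-\beta/Q}$.
\end{lemma}

Consequently, if $0\le w\in HW^{1,Q}(\Hn)$ and $E(w)\le1$, then
\begin{equation}\label{supp}
\int_{\{w>0\}}e^{\alpha_Qw^{Q'}}d\xi\le C\,|\{w>0\}|.
\end{equation}
To see this, approximate $w$ by $w_j\in C_0^\infty$ and apply the case $\beta=0$ to $(w_j-s)_+$ on $\{w_j>s\}$. Then let $j\to\infty$ and $s\downarrow0$, using Fatou's lemma.

\begin{lemma}[\cite{CL,LLT,LL}]\label{sup}
In both settings, $S:=\sup\{F(u):u\in X,\ \|u\|\le1\}$ is finite.
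\end{lemma}

The space $X$ embeds in $L^q(\Hn)$ for $Q\le q<\infty$. Hence, for $\|u\|\le1$ and $r\le1$, H\"older's inequality gives
\begin{equation}\label{poly}
\int_{B_r}\left(e^{\alpha|u|^{Q'}}-\Phi(\alpha|u|^{Q'})\right)d\nu\le Cr^a,
\end{equation}
and the same holds for the translates of $u$. From the series for $\Phi$,
\begin{equation}\label{hom}
F(u)\le\|u\|^{mQ'}S\qquad\text{if }\|u\|\le1.
\end{equation}

The next lemma follows from Jerison's Poincar\'e inequality \cite{Jerison} by chaining balls. For the second estimate one also uses a cutoff and Lemma \ref{TM}. For the compactness, see \cite{GN}.

\begin{lemma}\label{poinc}
Let $U$ be open and connected, and let $K,K_0\subset U$ be compact with $|K_0|>0$. Let $f_{K_0}$ be the mean of $f$ over $K_0$. For $1\le q<\infty$,
\[
\|f-f_{K_0}\|_{L^q(K)}\le C\|\nabla f\|_{L^q(U)},\qquad
\int_K\exp\left(\frac{c\,|f-f_{K_0}|^{Q'}}{E(f;U)^{1/(Q-1)}}\right)d\xi\le C.
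\]
Moreover, restriction from $HW^{1,Q}(U)$ to $L^q(K)$ is compact.
\end{lemma}

By \eqref{trace}, when $q=Q$ and in the exponential estimate we may replace $f_{K_0}$ by $\bar f(r)$, provided that the sphere $\{\rho=r\}$ lies in $U$. Summing the local Sobolev inequality over a cover by unit balls with bounded overlap gives
\begin{equation}\label{cover}
\int_{\Hn}|w|^qd\xi\le C\|w\|_{HW^{1,Q}(\Hn)}^Q\sup_\xi\|w\|_{L^q(B_1(\xi))}^{q-Q}\qquad(Q<q<\infty).
\end{equation}
We also use two elementary inequalities, valid for $x\ge0$ and $y>0$. The first is Young's inequality.
\begin{gather}
\alpha\,x^{Q'}y^{-1/(Q-1)}\ge\sigma(Qx-y),\label{young}\\
(x+y)^{Q'}\le x^{Q'}+C\left(x^{1/(Q-1)}y+y^{Q'}\right).\label{elem}
\end{gather}

\subsection{Statement of the main results}

Let $M_u=(1-\|u\|^Q)^{-1/(Q-1)}$, with $M_u=\infty$ if $\|u\|=1$. Theorems 2.1 and 2.2 of \cite{LLZ} (we use the numbering of the arXiv version) state that $\sup_kF_p(u_k)<\infty$ whenever $\|u_k\|=1$, $u_k\rightharpoonup u\neq0$ and $p<M_u$. Put $\cA=\Omega$ if $\beta=0$, and $\cA=\Omega\cap\{0\}$ if $\beta>0$.

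\begin{theorem}[Concentration-compactness below the endpoint]\label{T1}
Consider either setting.

{\rm(a)} Let $\|u_k\|=1$ and $u_k\rightharpoonup u$ in $X$. Put
\[
\theta_0=\lim_{r\to0}\limsup_kE(u_k;B_r),\qquad \theta=\lim_{r\to0}\limsup_k\sup_\xi E(u_k;B_r(\xi)),
\]
\[
P=\min\left\{\theta_0^{-1/(Q-1)},\ \frac Q{Q-\beta}\,\theta^{-1/(Q-1)}\right\}\in(0,\infty].
\]
Then $P\ge M_u$, and $\sup_kF_p(u_k)<\infty$ for all $0<p<P$.

{\rm(b)} Suppose $\cA\neq\emptyset$. For every $u\in X$ with $0<\|u\|<1$ there are $u_k\rightharpoonup u$ with $\|u_k\|=1$ and $F_{M_u}(u_k)\to\infty$.
\end{theorem}

Part (b) gives a negative answer to \cite[Problem 1]{LLZ}. It leaves $u=0$ as the only weak limit of norm less than one for which the endpoint is admissible. For the study of this case we make the following assumption in setting (D).
\begin{itemize}
\item[(A)] If $\beta>0$, then $0\in\Omega$. If $\beta=0$, then $\limsup_{r\to0}r^{-Q}|B_r(\xi)\setminus\Omega|>0$ for every $\xi\in\partial\Omega$.
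\end{itemize}
The density condition holds for every bounded domain of class $C^2$, whether or not it has characteristic points. Indeed, after a left translation the complement contains a Euclidean ball with $0$ on its boundary, and such a ball has positive density at $0$ with respect to the balls $B_r$.

For $V\in HW^{1,Q}_{loc}(\Hn)$ define the \emph{inner energy}
\[
\cI_R(V)=E(V;B_R)+Q\bar V(R)+(Q-1)\gamma\log R,\qquad \cI(V)=\lim_{R\to\infty}\cI_R(V).
\]
Let $\cG_\xi$ be the set of $G\in HW^{1,Q}_{loc}(\Hn\setminus\{0\})$ such that $((1-\chi)G)(\xi^{-1}\circ\cdot)\in X$ for every $\chi\in C_0^\infty(\Hn)$ equal to $1$ near $0$. For such $G$ define the \emph{outer energy}
\[
\cO_r(G)=E(G;\Hn\setminus B_r)+\tau\int_{\Hn}|G|^Qd\xi-Q\bar G(r)-(Q-1)\gamma\log r,
\]
and $\cO(G)=\lim_{r\to0}\cO_r(G)$. By Lemma \ref{excess} below, both limits are monotone and lie in $(-\infty,\infty]$. We set
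\[
J(V)=e^{-\sigma\cI(V)}\int_{\Hn}e^{\sigma QV}d\nu,\qquad \cK=\sup_{\cI(V)<\infty}J(V).
\]
Thus $\cK$ depends only on $Q$ and $\beta$, and it is the best constant in the Onofri-type inequality $\int e^{\sigma QV}d\nu\le\cK e^{\sigma\cI(V)}$. The \emph{harmonic radius} at $\xi\in\Omega$ is defined by
\[
(Q-1)\gamma\log r_\Omega(\xi)=-\inf_{\cG_\xi}\cO.
\]
In setting (H) it does not depend on $\xi$. If $\Omega=B_R$, then $r_\Omega(0)=R$, because $\cO\ge\cO_R=-(Q-1)\gamma\log R$ on $\cG_0$, with equality for $G=\gamma\log^+(R/\rho)$.

We say that $\{u_k\}$ \emph{concentrates at $\xi$} if $\|u_k\|=1$ and $E(u_k;B_r(\xi))\to1$ for every $r>0$.

\begin{theorem}[Concentration-compactness at the endpoint]\label{T2}
Consider setting {\rm(H)}, or setting {\rm(D)} with {\rm(A)}. Let $\|u_k\|=1$ and $u_k\rightharpoonup u$ in $X$. After passing to a subsequence, one of the following holds.

{\rm(i)} We have
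\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_k\int_{\{|u_k|>L\}}e^{\alpha|u_k|^{Q'}}d\nu=0,
\end{equation}
and $\Phi(\alpha|u_k|^{Q'})\to\Phi(\alpha|u|^{Q'})$ in $L^1_{loc}(\nu)$. The convergence is in $L^1(\nu)$ in setting {\rm(D)}, and also whenever $\beta>0$.

{\rm(ii)} We have $u=0$, and there are $T_k\to\infty$, points $\xi_k$, and $\xi\in\cA$ with the following properties. If $\beta>0$ then $\xi_k=0$, and in setting {\rm(D)} $\xi_k\to\xi$. For every $r>0$, $E(u_k;B_r(\xi_k))\to1$. With $\eps_k=e^{-T_k/\gamma}$,
\begin{align*}
G_k&:=T_k^{1/Q}|u_k|(\xi_k\circ\cdot)\rightharpoonup G\in\cG_\xi&&\text{in }HW^{1,Q}_{loc}(\Hn\setminus\{0\}),\\
V_k&:=G_k(\delta_{\eps_k}\cdot)-T_k\rightharpoonup V&&\text{in }HW^{1,Q}_{loc}(\Hn).
\end{align*}
Finally, $\cO(G)+\cI(V)\le0$ and
\begin{equation}\label{limit}
\lim_kF(u_k)=\int_{\Hn}e^{\sigma QV}d\nu\le J(V)e^{-\sigma\cO(G)}\le\cK\,r_\Omega(\xi)^{Q-\beta}.
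\end{equation}

Moreover, this bound is optimal: for every $\xi\in\cA$,
\begin{equation}\label{opt}
\max\Big\{\limsup_kF(u_k):\{u_k\}\text{ concentrates at }\xi\Big\}=\cK\,r_\Omega(\xi)^{Q-\beta}.
\end{equation}
The supremum defining $\cK$ and the infimum defining $r_\Omega(\xi)$ are attained, and
\begin{equation}\label{notCC}
\nu(B_1)\,e^{1+\frac12+\dots+\frac1{Q-1}}<\cK<\infty.
\end{equation}
\end{theorem}

By \eqref{notCC}, the literal analogue of the Carleson--Chang bound is false on $\Hn$, even for concentration at the center of a ball.

\begin{theorem}[Extremal functions]\label{T3}
Consider setting {\rm(H)}, or setting {\rm(D)} with {\rm(A)}. For every $0\le\beta<Q$ there is a nonnegative $u\in X$ with $\|u\|=1$ and $F(u)=S$. Every maximizing sequence has a subsequence that converges strongly in $X$, up to left translations when $\Omega=\Hn$ and $\beta=0$.
\end{theorem}

\section{Concentration-compactness principles on Heisenberg groups}\label{S3}

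\subsection{The principle below the endpoint}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Fix $r>0$. Choose a subsequence and centers $\xi_k$ that realize $\limsup_k\sup_\xi E(u_k;B_r(\xi))$, such that $\xi_k$ either converges or tends to infinity. Apply weak lower semicontinuity outside the ball of radius $2r$ about the limit in the first case, and on arbitrarily large balls in the second. This gives
\[
\limsup_k\sup_\xi E(u_k;B_r(\xi))\le1-\|u\|^Q+\sup_\xi E(u;B_{2r}(\xi)).
\]
Letting $r\to0$ we get $\theta_0\le\theta\le1-\|u\|^Q$, so $P\ge M_u$.

Let $p<p_1<P$ and $p_2=(1-\beta/Q)p_1$. There are $r,\delta>0$ such that
\[
p_1^{Q-1}E(u_k;B_{2r})\le1-\delta,\qquad p_2^{Q-1}\sup_\xi E(u_k;B_{2r}(\xi))\le1-\delta
\]
for all large $k$. After decreasing $r$, this holds for all $k$. Cover $\Hn$ by balls $B_r(\eta_j)$, $j\ge0$, with $\eta_0=0$ and such that the doubled balls have bounded overlap. Take cutoffs $\chi_j$ equal to $1$ on $B_r(\eta_j)$ and supported in $B_{2r}(\eta_j)$, with $0\le\chi_j\le1$ and $|\nabla\chi_j|\le C/r$.

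Put $w_k=(|u_k|-L)_+$. Since $\int w_k^Q\le L^{-Q}\int|u_k|^{2Q}\le CL^{-Q}$, we can fix $L$ so large that
\[
p_1^{Q-1}E(\chi_0w_k)\le1,\qquad p_2^{Q-1}E(\chi_jw_k)\le1\qquad\text{for all }j,k.
\]
Apply Lemma \ref{TM} to $\chi_0w_k$ and \eqref{supp} to each $\chi_jw_k$. As $\alpha p_1=\alpha_Qp_2$, we obtain
\[
\int_{\{w_k>0\}}e^{\alpha p_1w_k^{Q'}}d\nu\le C+Cr^{-\beta}\sum_j|\{w_k>0\}\cap B_{2r}(\eta_j)|\le C.
\]
Now $p|u_k|^{Q'}\le p_1w_k^{Q'}+C$, so the part of $F_p(u_k)$ over $\{|u_k|>L\}$ is bounded. The remaining part is at most $C\nu(\Omega)$ in setting (D), and at most $C\nu(B_1)+C\int|u_k|^Qd\xi$ in setting (H).

(b) We may assume $0\in\cA$. The function $\omega_{r,\ell}=\min\{\gamma\log^+(r/\rho),\ell\}$ satisfies $E(\omega_{r,\ell})=\ell$ and $\int\omega_{r,\ell}^Q\le Cr^Q$. The cutoffs $1-\omega_{r,\ell}/\ell$ show that $C_0^\infty(\Omega\setminus\{0\})$ is dense in $X$. Approximating $(1-1/k)u$, we find $f_k\in C_0^\infty(\Omega\setminus\{0\})$ with $f_k\to u$ and $\|f_k\|<\|u\|$. Hence
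\[
\kappa_k:=M_u(1-\|f_k\|^Q)^{1/(Q-1)}>1.
\]
Choose $r_k\to0$ such that $\overline{B_{r_k}}\subset\Omega$ does not meet the support of $f_k$, and put
\[
u_{k,\ell}=f_k+(1-\|f_k\|^Q)^{1/Q}\,\frac{\omega_{r_k,\ell}}{\|\omega_{r_k,\ell}\|}.
\]
Then $\|u_{k,\ell}\|=1$. The ball of radius $r_ke^{-\ell/\gamma}$ has $\nu$-measure $c_ke^{-\alpha\ell}$, and on it $M_u|u_{k,\ell}|^{Q'}=\kappa_k\ell+O(1)$. So $F_{M_u}(u_{k,\ell})\to\infty$ as $\ell\to\infty$, for each fixed $k$. Choose $\ell_k$ with $F_{M_u}(u_{k,\ell_k})\ge k$. The added terms are bounded in $X$ and have shrinking supports, so $u_{k,\ell_k}\rightharpoonup u$.
\end{proof}

\subsection{Renormalized energies}

For vectors $b,h$ let $W(b,h)=|b+h|^Q-|b|^Q-Q|b|^{Q-2}b\cdot h$. Since $Q\ge2$, Taylor's formula gives
\begin{equation}\label{W}
c\left(|b|^{Q-2}|h|^2+|h|^Q\right)\le W(b,h)\le C\left(|b|^{Q-2}|h|^2+|h|^Q\right).
\end{equation}
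For $0\le r<R\le\infty$ define the \emph{excess}
\[
\cR(v;r,R)=\int_{A(r,R)}W\big(\nabla\Gamma,\nabla(v-\Gamma)\big)\,d\xi\ge0.
\]
It is unchanged if we add a constant to $v$, or dilate $v$ together with the annulus. Directly from the definitions,
\begin{gather}
\cO_r(v)+\cI_r(v)=\|v\|^Q\quad\text{for every left translate $v$ of an element of $X$},\label{split}\\
\cI_{\eps R}\big(V(\delta_{1/\eps}\cdot)+b\big)=\cI_R(V)+Qb+(Q-1)\gamma\log\eps\qquad(b\in\mathbb R).\label{scale}
\end{gather}

\begin{lemma}\label{excess}
Let $0<r<R<\infty$, $\ell=\log(R/r)$ and $\cR=\cR(v;r,R)$. Then, whenever the terms are defined,
\begin{gather}
\cI_R(v)=\cI_r(v)+\cR,\qquad \cO_r(v)=\cO_R(v)+\cR,\label{mono}\\
\left|E(v;A(r,R))^{1/Q}-(\gamma\ell)^{1/Q}\right|\le C\cR^{1/Q},\qquad
|\bar v(r)-\bar v(R)-\gamma\ell|\le C\sqrt{\ell\,\cR}.\label{mean}
\end{gather}
For $G\in\cG_\xi$ put $N(G)=E(G;\Hn\setminus B_1)+\tau\int|G|^Qd\xi$. Then, uniformly in $\xi\in\Hn$,
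\begin{equation}\label{coerc}
|\bar G(1)|\le CN(G)^{1/Q},\qquad \cO_1(G)\ge\tfrac12N(G)-C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flux},
\[
\cR=E(v;A(r,R))-Q(\bar v(r)-\bar v(R))+(Q-1)\gamma\ell,
\]
which is \eqref{mono}. The first estimate in \eqref{mean} follows from \eqref{W} and the triangle inequality in $L^Q$. For the second, apply \eqref{flux} to $v-\Gamma$, and use the Cauchy--Schwarz inequality with weight $|\nabla\Gamma|^{Q-2}$.

In setting (H), the first estimate in \eqref{coerc} is the boundedness of $\bar G(1)$ on $HW^{1,Q}(A(1,2))$. In setting (D), fix $R_1$ with $|A(2,R_1)|\ge2|\Omega|$. Then $G$ vanishes on at least half of this annulus, so the estimate follows from Lemma \ref{poinc} and \eqref{trace}. The second estimate in \eqref{coerc} follows from the first.
\end{proof}

In particular $0<r_\Omega(\xi)<\infty$ for $\xi\in\Omega$, since $\gamma\log^+(r/\rho)\in\cG_\xi$ has finite outer energy for small $r$. By \eqref{mean} and Lemma \ref{poinc},
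\begin{equation}\label{ann}
\cR(v;r/2,4r)\le C_0\quad\Longrightarrow\quad\int_{A(r,2r)}e^{c|v-\bar v(r)|^{Q'}}d\xi\le Cr^Q,
\end{equation}
with $c,C$ depending on $C_0$ but not on $r$.

If $\cI(V)<\infty$, then $\cR(V;1,\infty)<\infty$. Since $\sigma Q\gamma=Q'(Q-\beta)$, it follows from \eqref{mean} and \eqref{ann} that for $s\ge2$
\[
\int_{A(s,2s)}e^{\sigma QV}d\nu\le Cs^{Q-\beta}e^{\sigma Q\bar V(s)}\le Cs^{-\frac{Q-\beta}{Q-1}}e^{C\sqrt{\log s}}.
\]
Thus $e^{\sigma QV}\in L^1(\nu)$, and
\begin{equation}\label{Vtail}
\int_{\Hn\setminus B_R}e^{\sigma QV}d\nu\le CR^{-a}\qquad(R\ge2).
\end{equation}

The next lemma cuts a function along a sphere at a cost that is \emph{linear} in the excess. The difficulty is that $\nabla\Gamma$ vanishes on the axis $z=0$.

\begin{lemma}\label{cut}
Let $v\in HW^{1,Q}(A(r/4,4r))$. There is a function $\tilde v$ in the same space which equals $v$ outside $A(r/2,2r)$, equals $\Gamma$ plus a constant near $\{\rho=r\}$, and satisfies
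\[
\cR(\tilde v;r/2,2r)\le C(Q)\,\cR(v;r/4,4r).
\]
\end{lemma}

\begin{proof}
By dilation, let $r=1$. Put $A=A(1/2,2)$, $A^*=A(1/4,4)$ and $\phi=v-\Gamma$. On $A^*$, $|\nabla\Gamma|$ is comparable to $|z|$. The compact set $K=\{|z|\ge1/2,\ \rho\le3\}$ lies in the connected open set $\{|z|>1/4,\ \rho<4\}\subset A^*$. With $\psi=\phi-\phi_K$, Lemma \ref{poinc} gives
\begin{equation}\label{two}
\int_A|\psi|^Q\le C\int_{A^*}|\nabla\phi|^Q,\qquad \int_K\psi^2\le C\int_{A^*}|z|^{Q-2}|\nabla\phi|^2.
\end{equation}
We claim that also
\begin{equation}\label{wp}
\int_A|z|^{Q-2}\psi^2\le C\int_{A^*}|z|^{Q-2}|\nabla\phi|^2.
\end{equation}
By density we may assume that $\phi$ is smooth, and by \eqref{two} only the part $|z|<1$ of $A$ needs attention.

Fix $|t|<4$ and a unit vector $\omega\in\mathbb C^n$. Let $s_0\in[0,1/2]$ be the least $s\ge0$ with $s^4+t^2\ge1/16$. The segment $s\mapsto(s\omega,t)$, $s_0\le s\le1$, lies in $A^*$, and its part $s\ge1/2$ lies in $K$. It is horizontal with unit speed, so $f(s)=\psi(s\omega,t)$ satisfies $|f'|\le|\nabla\phi|$. With $j=(Q-2)+(2n-1)$, integration by parts gives
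\[
(j+1)\int_{s_0}^1f^2s^jds\le f(1)^2+2\int_{s_0}^1|ff'|s^{j+1}ds.
\]
Since $f(1)^2\le C\int_{1/2}^1(f^2+f'^2)\,ds$, it follows that
\[
\int_{s_0}^1f^2s^jds\le C\int_{s_0}^1f'^2s^jds+C\int_{1/2}^1f^2ds.
\]
Integrating in $\omega$ and $t$ and using \eqref{two}, we get \eqref{wp}.

Let $\chi$ be a smooth function that vanishes near $\{\rho=1\}$ and equals $1$ outside a compact subset of $A$. Put $\tilde v=\Gamma+\phi_K+\chi\psi$. The required estimate follows from \eqref{W}, \eqref{two} and \eqref{wp}.
\end{proof}

We can now join an inner profile to an outer one.

\begin{lemma}\label{glue}
Let $\xi\in\cA$ and $G\in\cG_\xi$, and suppose that $\cO(G)$ and $\cI(V)$ are finite. Put
\[
\eta(r)=\cR(G;0,4r)+\cR(V;1/(4r),\infty),
\]
so that $\eta(r)\to0$ as $r\to0$. For small $r$ there are $u_r\in X$, concentrating at $\xi$ as $r\to0$, such that
\begin{equation}\label{gain}
F(u_r)\ge J(V)e^{-\sigma\cO(G)}-C\eta(r)-Cr^a+\frac c{|\log r|}.
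\end{equation}
The constants depend on $G$ and $V$, but not on $r$.
\end{lemma}

\begin{proof}
We may assume $\xi=0$. Put $R=1/r$. Let $\tilde G$ and $\tilde V$ be given by Lemma \ref{cut} at the radii $r$ and $R$. Define
\[
v=\tilde G\ \text{ outside }B_r,\qquad v=\tilde V(\delta_{R^2}\cdot)+b\ \text{ in }B_r.
\]
Near $\{\rho=r\}$ both expressions are $\Gamma$ plus a constant, and we choose $b$ so that they agree. Then $v\in X$ for small $r$.

The excesses $\cR(\tilde G;r,1)$ and $\cR(\tilde V;1,R)$ are bounded, so $E(v)$ is comparable to $|\log r|$ by \eqref{mean}. The embedding $X\subset L^{2Q}$ gives $\int_{B_{2r}}|v|^Q\le Cr^{Q/2}\|v\|^Q$. Hence $\|v\|^Q$ is also comparable to $|\log r|$, and $\int_{B_{2r}}|v|^Q\le Cr$. Put $u_r=v/\|v\|$. For fixed $s$ the difference $\|v\|^Q-E(v;B_s)$ is bounded, so $u_r$ concentrates at $0$.

By \eqref{mono}, \eqref{scale} and Lemma \ref{cut},
\begin{align*}
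\cO_r(v)&\le\cO_{2r}(G)+Cr+\cR(\tilde G;r,2r)\le\cO(G)+Cr+C\eta(r),\\
\cI_r(v)&=\cI_{R/2}(V)+\cR(\tilde V;R/2,R)+Qb+2(Q-1)\gamma\log r\\
&\le\cI(V)+C\eta(r)+Qb+2(Q-1)\gamma\log r.
\end{align*}
Now use \eqref{young} with $x=|v|$ and $y=\|v\|^Q$, then \eqref{split} and the relation $\sigma(Q-1)\gamma=Q-\beta$:
\begin{align*}
\int_{B_{r/2}}e^{\alpha|u_r|^{Q'}}d\nu&\ge e^{-\sigma\|v\|^Q}\,r^{2(Q-\beta)}e^{\sigma Qb}\int_{B_{R/2}}e^{\sigma QV}d\nu\\
&\ge e^{-\sigma(\cO(G)+\cI(V))-C\eta(r)-Cr}\int_{B_{R/2}}e^{\sigma QV}d\nu.
\end{align*}
By \eqref{Vtail} and \eqref{poly}, the ball $B_{r/2}$ therefore contributes at least the first three terms of \eqref{gain}.

Finally, $\bar G(s)\to\infty$ as $s\to0$ by \eqref{mean}, so $G$ does not vanish identically on some fixed annulus $A(r_0,1)$. For $2r<r_0$ this annulus contributes at least $c\|v\|^{-mQ'}$ to $F(u_r)$. Since $mQ'\le Q$, this is at least $c/|\log r|$.
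\end{proof}

\subsection{The principle at the endpoint}

We first show that a loss of compactness can be seen on a single level set. For $0\le v\in X$ put
\[
g(t)=|\{v>t\}|^{1-\beta/Q},\qquad E_t=E(v;\{v>t\}).
\]
Let $0<s<t$. Applying \eqref{supp} to a multiple of $\min\{(v-s)_+,t-s\}$, we get
\begin{equation}\label{L1}
g(t)\le Cg(s)\exp\left(-\alpha(t-s)^{Q'}(E_s-E_t)^{-1/(Q-1)}\right),
\end{equation}
where $g(t)=0$ if $E_s=E_t$. In both settings $g(1)\le C\exp(\sigma\tau\int v^Q)$; in (H) this follows from Chebyshev's inequality. Taking $s=1$ and using \eqref{young}, we obtain
\begin{equation}\label{L2}
g(t)\le C\exp\left(-\sigma(Qt-\|v\|^Q+E_t)\right)\qquad(t>1).
\end{equation}

\begin{lemma}\label{level}
Let $0\le u\in X$, $\|u\|\le1$ and $h(T)=e^{\alpha T}\nu(\{u^{Q'}>T\})$. If $T_0\ge2$, $0<\kappa\le1$ and $h\le\kappa$ on $[T_0,\infty)$, then
\[
\int_{\{u^{Q'}>T_0\}}e^{\alpha u^{Q'}}d\nu\le C\sqrt\kappa.
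\]
\end{lemma}

\begin{proof}
Let $\lambda\ge0$, and suppose that $h(T_1)$ and $h(T_2)$ exceed $e^{-\lambda}$, where $2\le T_1<T_2$. Put $v=T_1^{1/Q}u$ and $d=T_1^{1/Q}T_2^{1/Q'}-T_1$. Then
\[
\|v\|^Q\le T_1,\qquad \{u^{Q'}>T_1\}=\{v>T_1\},\qquad \{u^{Q'}>T_2\}=\{v>T_1+d\}.
\]
By \eqref{L2},
\[
e^{-\lambda}\le Ce^{\alpha T_1}g(T_1)\le Ce^{-\sigma E_{T_1}}.
\]
So $E_{T_1}\le C(1+\lambda)$ and $e^{\alpha T_1}g(T_1)\le C$. Then \eqref{L1} gives
\[
e^{-\lambda}\le Ce^{\alpha T_2}g(T_1+d)\le C\exp\left(\alpha(T_2-T_1)-c\,d^{Q'}(1+\lambda)^{-1/(Q-1)}\right).
\]
By \eqref{elem}, $T_2-T_1\le C(d+d^{Q'}T_1^{-1/(Q-1)})$. If $T_1\ge C_1(1+\lambda)$ with $C_1$ large, the last term can be absorbed, and
\[
d^{Q'}(1+\lambda)^{-1/(Q-1)}\le C(1+\lambda+d).
\]
Hence $d\le C(1+\lambda)$, and so $T_2-T_1\le C(1+\lambda)$.

It follows that $|\{T\ge2:h(T)>e^{-\lambda}\}|\le C(1+\lambda)$. The integral to be estimated equals
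\[
h(T_0)+\alpha\int_{T_0}^\infty h\,dT\le\kappa+C\int_{\log(1/\kappa)}^\infty(1+\lambda)e^{-\lambda}d\lambda\le C\sqrt\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $u_k\to u$ almost everywhere. If \eqref{tail} holds, Vitali's theorem gives convergence in $L^1(\nu)$ on every set of finite $\nu$-measure. In setting (H) with $\beta>0$ we also have
\[
\int_{\{|u_k|\le L\}\setminus B_R}\Phi(\alpha|u_k|^{Q'})\,d\nu\le C_LR^{-\beta}.
\]
This gives (i).

Suppose now that \eqref{tail} fails. By Lemma \ref{level}, along a subsequence there are $T_k\to\infty$ such that $v_k=T_k^{1/Q}|u_k|$ satisfies
\begin{equation}\label{peak}
\|v_k\|^Q=T_k,\qquad \nu(\{v_k>T_k\})\ge ce^{-\alpha T_k}=c\,\eps_k^{Q-\beta}.
\end{equation}

\medskip
\emph{Step 1: the centers.} Let $W_k=v_k(\delta_{\eps_k}\cdot)-T_k$. By \eqref{peak}, and by \eqref{L2} with $t=T_k-1$,
\[
\nu(\{W_k>0\})\ge c,\qquad|\{W_k>-1\}|\le C,\qquad E(W_k;\{W_k>-1\})\le C.
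\]

If $\beta>0$, then $\nu(\{W_k>0\}\setminus B_R)\le CR^{-\beta}$. So for a fixed large $R_0\ge1$, the set $\{W_k>0\}\cap B_{R_0}$ has $\nu$-measure, and hence Lebesgue measure, bounded below. We take $\xi_k=0$.

If $\beta=0$, the functions $\min\{(W_k+1)_+,1\}$ are bounded in $HW^{1,Q}(\Hn)$, and their $L^{2Q}$ norms are bounded below. By \eqref{cover} there are $\eta_k$ with $|\{W_k>-1\}\cap B_1(\eta_k)|\ge c$. We take $\xi_k=\delta_{\eps_k}\eta_k$ and $R_0=1$.

In both cases $|\{V_k>-1\}\cap B_{R_0}|\ge c$. Lemma \ref{poinc} and \eqref{trace} then give
\begin{equation}\label{inner}
\bar V_k(2R_0)\ge-1-CE(V_k;B_{2R_0})^{1/Q},\qquad \cI_{2R_0}(V_k)\ge\tfrac12E(V_k;B_{2R_0})-C.
\end{equation}

\medskip
\emph{Step 2: the profiles.} Since $\gamma\log\eps_k=-T_k$, formula \eqref{scale} gives $\cI_{R\eps_k}(G_k)=\cI_R(V_k)+T_k$. Together with \eqref{split} and \eqref{mono}, this yields the identity
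\begin{equation}\label{key}
\cO_r(G_k)+\cR(G_k;R\eps_k,r)+\cI_R(V_k)=0\qquad(R\eps_k<r).
\end{equation}
Take $r=1$ and $R=2R_0$. By \eqref{coerc} and \eqref{inner} all three terms are bounded below, hence bounded. Therefore
\begin{equation}\label{bounds}
N(G_k)+|\bar G_k(1)|+\cR(G_k;2R_0\eps_k,1)+E(V_k;B_{2R_0})+|\bar V_k(2R_0)|\le C.
\end{equation}
By \eqref{mean} and Lemma \ref{poinc}, $V_k$ is bounded in $HW^{1,Q}_{loc}(\Hn)$ and $G_k$ is bounded in $HW^{1,Q}_{loc}(\Hn\setminus\{0\})$. Also $E(G_k;\Hn\setminus B_r)\le C_r$ for every $r>0$.

Pass to a subsequence converging weakly and almost everywhere, with limits $V$ and $G$. Lower semicontinuity in \eqref{key} gives $\cO_r(G)+\cI_R(V)\le0$ for all $r$ and $R$. Thus $\cO(G)$ and $\cI(V)$ are finite, and $\cO(G)+\cI(V)\le0$. Moreover,
\[
1-E(u_k;B_r(\xi_k))\le C_r/T_k\to0.
\]
By H\"older's inequality $\nabla u_k\to0$ in $L^1_{loc}$, so $u=0$.

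\medskip
\emph{Step 3: the concentration point.} In setting (H), and whenever $\beta>0$, take $\xi=0$. Consider setting (D) with $\beta=0$. Since $\cR(G;0,1)<\infty$, we have $\bar G(r)\to\infty$ as $r\to0$. Then \eqref{ann} gives $|\{G=0\}\cap A(r,2r)|=o(r^Q)$, so the set $\{G=0\}$ has density zero at the origin.

If a subsequence of $\xi_k$ tended to infinity, then $|\Omega\cap B_R(\xi_k)|\to0$ for each $R$, and $G$ would vanish identically. So we may assume $\xi_k\to\xi$. Then $v_k\rightharpoonup G(\xi^{-1}\circ\cdot)$ locally away from $\xi$, and this limit vanishes outside $\Omega$. Hence $\Hn\setminus\Omega$ has density zero at $\xi$, and (A) forces $\xi\in\Omega$.

In all cases $G\in\cG_\xi$. Indeed, cutting off near the pole produces a bounded sequence in $X$, and its weak limit lies in $X$.

\medskip
\emph{Step 4: the limit of the functional.} Since $\xi_k=0$ when $\beta>0$, we may translate by $\xi_k$. The function $|u_k|^{Q'}$ then becomes $T_k^{-1/(Q-1)}G_k^{Q'}$. Fix $R\ge4R_0$ and $r_0\le1/4$. We consider three regions.

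On the inner ball a change of variables gives
\[
\int_{B_{R\eps_k}}e^{\alpha T_k^{-1/(Q-1)}G_k^{Q'}}d\nu=\int_{B_R}\exp\left(\alpha T_k\left[(1+V_k/T_k)^{Q'}-1\right]\right)d\nu.
\]
The exponent tends to $\sigma QV$ almost everywhere. By \eqref{elem} it is at most $C|V_k|+CT_k^{-1/(Q-1)}|V_k|^{Q'}$. By Lemma \ref{poinc}, for each $q<\infty$ the integrands are bounded in $L^q(B_R)$ for large $k$. Since $\rho^{-\beta}$ is locally integrable to some power greater than one, the integral tends to $\int_{B_R}e^{\sigma QV}d\nu$.

Next let $R\eps_k\le r\le r_0$. Put $s=\gamma\log(1/r)\in[0,T_k]$ and $d=\min\{s,T_k-s\}$. By \eqref{bounds}, $\bar G_k(1)=O(1)$ and $\bar G_k(2R_0\eps_k)=T_k+O(1)$. Applying \eqref{mean} from the nearer of these two ends, we get
\[
|\bar G_k(r)-s|\le C(1+\sqrt d).
\]
By concavity, $x-x^{Q'}\ge c\min\{x,1-x\}$ on $[0,1]$. So, with $\psi=|G_k-\bar G_k(r)|$, inequality \eqref{elem} gives
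\[
T_k^{-1/(Q-1)}G_k^{Q'}\le s-cd+C(1+\sqrt d)+C\psi+CT_k^{-1/(Q-1)}\psi^{Q'}.
\]
Now use \eqref{ann} and $r^{Q-\beta}=e^{-\alpha s}$. For large $k$, uniformly in $r$,
\[
\int_{A(r,2r)}e^{\alpha T_k^{-1/(Q-1)}G_k^{Q'}}d\nu\le Ce^{-cd}\le C\left(r^a+(\eps_k/r)^a\right).
\]
Summing over dyadic radii, we see that $A(R\eps_k,r_0)$ contributes at most $C(r_0^a+R^{-a})$.

Finally, let $\chi\in C_0^\infty(B_{r_0})$ equal $1$ near $0$. By Step 2, $\|(1-\chi(\xi_k^{-1}\circ\cdot))u_k\|^Q\le C/T_k$. By \eqref{hom}, the part of $F(u_k)$ outside $B_{r_0}(\xi_k)$ tends to zero.

On the inner ball, \eqref{poly} allows us to replace the exponential by $\Phi$. Letting $k\to\infty$, and then $R\to\infty$ and $r_0\to0$, we obtain the equality in \eqref{limit}. The two inequalities follow from $\cI(V)\le-\cO(G)$ and the definitions. This proves (ii).

\medskip
\emph{Step 5: optimality.} Fix $\xi\in\cA$. Lemma \ref{glue} gives $J(V)e^{-\sigma\cO(G)}\le S$ for all $V$ and $G\in\cG_\xi$ of finite energy. Hence $\cK<\infty$.

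Let $\{u_k\}$ concentrate at $\xi$. Then $u_k\rightharpoonup0$, and $\|u_k\|_{L^Q}\to0$ in setting (H). So $F(u_k)\to0$ along any subsequence satisfying (i). In case (ii), the point given by the theorem is $\xi$ in setting (D), while in setting (H) the class $\cG_\xi$ does not depend on $\xi$. This proves the inequality $\le$ in \eqref{opt}.

Conversely, apply Lemma \ref{glue} to a maximizing sequence for $J$ and a minimizing sequence for $\cO$. A diagonal choice of $r$ gives a sequence concentrating at $\xi$ with $F(u_k)\to\cK r_\Omega(\xi)^{Q-\beta}$. This proves \eqref{opt}. Since the limit is positive, a subsequence satisfies (ii), with equality throughout \eqref{limit}. Its profiles therefore satisfy $J(V)=\cK$ and $\cO(G)=\inf_{\cG_\xi}\cO$.

\medskip
\emph{Step 6: the Carleson--Chang value.} Let $y=e^{-\sigma\Gamma}=\rho^{(Q-\beta)/(Q-1)}$ and $V_0=-\sigma^{-1}\log(1+y)$. Then
\[
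\int e^{\sigma QV_0}d\nu=\nu(B_1)\int_0^\infty\frac{(Q-1)y^{Q-2}}{(1+y)^Q}\,dy=\nu(B_1),
\]
and
\[
\sigma\cI(V_0)=\lim_{Y\to\infty}\left[\int_0^Y\frac{y^{Q-1}dy}{(1+y)^Q}-Q\log(1+Y)+(Q-1)\log Y\right]=-\sum_{j=1}^{Q-1}\frac1j.
\]
So $J(V_0)$ is the left side of \eqref{notCC}. If $V_0$ were a maximizer, compactly supported variations would give
\[
-\mathrm{div}\left(|\nabla V_0|^{Q-2}\nabla V_0\right)=\nu(B_1)^{-1}e^{\sigma QV_0}\rho^{-\beta}\qquad\text{in }\Hn\setminus\{0\}.
\]
But $V_0=f(\Gamma)$ with $f$ smooth and increasing, so the left side equals $-((f')^{Q-1})'(\Gamma)|\nabla\Gamma|^Q$. This vanishes on the axis $z=0$, and the right side does not. Both sides are continuous, so this is impossible. Hence $J(V_0)<\cK$.
\end{proof}

\section{Extremal functions for the critical inequalities}\label{S4}

\subsection{The supremum exceeds the concentration level}

\begin{lemma}\label{decay}
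Let $\xi\in\cA$. If $G$ minimizes $\cO$ in $\cG_\xi$ and $J(V)=\cK$, then
\[
\cR(G;0,r)\le Cr^a,\qquad \cR(V;R,\infty)\le CR^{-a}
\]
for small $r$ and large $R$.
\end{lemma}

\begin{proof}
Put $y(r)=\cR(G;0,r)$. Apply Lemma \ref{cut} at a small radius $r$. Let $\hat G$ equal $\tilde G$ outside $B_r$, and continue it inside as $\Gamma$ plus a constant. Then $\hat G\in\cG_\xi$, its mean at radius $1$ is $\bar G(1)$, and $\cR(\hat G;0,1)$ is bounded independently of $r$. By \eqref{mean} and \eqref{ann},
\[
\int_{A(s,2s)}|\hat G|^Q\le Cs^Q|\log s|^Q\qquad(s\le1/4),
\]
so $\int_{B_{2r}}|\hat G|^Q\le Cr$. By minimality and \eqref{mono},
\[
\cO_{2r}(G)+y(2r)=\cO(G)\le\cO(\hat G)\le\cO_{2r}(G)+C\cR(G;r/4,4r)+Cr.
\]
Thus $y(r/4)\le C(y(4r)-y(r/4))+Cr$, and so
\[
y(r/4)\le\frac C{C+1}\,y(4r)+r.
\]
Iteration gives $y(r)\le Cr^a$.

Next put $Y(R)=\cR(V;R,\infty)$, and apply Lemma \ref{cut} at radius $R$. Let $\hat V$ equal $\tilde V$ in $B_R$, and continue it outside as $\Gamma$ plus a constant. Then
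\[
\cI(\hat V)\le\cI(V)-Y(R/2)+C\cR(V;R/4,4R).
\]
Since $\hat V=V$ in $B_{R/2}$, \eqref{Vtail} gives
\[
\int e^{\sigma Q\hat V}d\nu\ge(1-CR^{-a})\int e^{\sigma QV}d\nu.
\]
The inequality $J(\hat V)\le J(V)$ therefore implies $\cI(V)\le\cI(\hat V)+CR^{-a}$. Hence
\[
Y(4R)\le Y(R/2)\le C\big(Y(R/4)-Y(4R)\big)+CR^{-a},
\]
and we conclude by the same iteration.
\end{proof}

\begin{lemma}\label{strict}
Under the hypotheses of Theorem \ref{T3}, $S>\cK\,r_\Omega(\xi)^{Q-\beta}$ for every $\xi\in\cA$.
\end{lemma}

\begin{proof}
Theorem \ref{T2} provides optimal profiles $G$ and $V$. For these, Lemma \ref{decay} gives $\eta(r)\le Cr^a$ in Lemma \ref{glue}. Hence
\[
S\ge F(u_r)\ge\cK\,r_\Omega(\xi)^{Q-\beta}-Cr^a+\frac c{|\log r|},
\]
and the last term dominates $Cr^a$ for small $r$.
\end{proof}

\subsection{Compactness of maximizing sequences}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\{u_k\}$ be a maximizing sequence. By \eqref{hom}, $\|u_k\|\to1$, so we may assume that $\|u_k\|=1$ and $u_k\rightharpoonup u$. Lemma \ref{strict} excludes alternative (ii) of Theorem \ref{T2}. So (i) holds along a subsequence.

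It suffices to show that $\|u\|=1$ and $F(u)=S$, after translations where they are allowed. Strong convergence then follows from uniform convexity, and $|u|$ is a nonnegative extremal.

\medskip
\emph{Case 1: setting {\rm(D)}, or $\beta>0$.} By (i), $F(u)=S$. Then \eqref{hom} gives $\|u\|=1$.

\medskip
\emph{Case 2: setting {\rm(H)} and $\beta=0$.} Here $mQ'=Q$. Write
\[
\Phi(\alpha|s|^{Q'})=S_0|s|^Q+\Psi(s),\qquad S_0=\frac{\alpha^{Q-1}}{(Q-1)!}.
\]
Then $\Psi(s)\ge c|s|^{QQ'}$ for all $s$, and $\Psi(s)\le C_L|s|^{QQ'}$ for $|s|\le L$.

Following \cite{Ishiwata}, take $w\in C_0^\infty$ with $\int|w|^Q=1$ and put $w_\lambda=\lambda w(\delta_\lambda\cdot)$. Then
\[
\int|w_\lambda|^Q=1,\qquad E(w_\lambda)=\lambda^QE(w),\qquad \int|w_\lambda|^{QQ'}=\lambda^{Q'}\int|w|^{QQ'}.
\]
Since $Q'<Q$, for small $\lambda$ we obtain
\[
S\ge F(w_\lambda/\|w_\lambda\|)\ge S_0-C\lambda^Q+c\lambda^{Q'}>S_0.
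\]
Thus $\liminf_k\int\Psi(u_k)\ge S-S_0>0$. By \eqref{tail}, $\liminf_k\int|u_k|^{QQ'}>0$. By \eqref{cover} and local compactness, we may translate the $u_k$ so that their weak limit $u$ is not zero. Property \eqref{tail} is unaffected, and so (i) still holds.

Let $0\le\chi_R\le1$ equal $1$ on $B_R$ and vanish outside $B_{2R}$, with $|\nabla\chi_R|\le C/R$. Weak lower semicontinuity on $B_R$ gives
\[
\limsup_k\|(1-\chi_R)u_k\|\le\left(1-\int_{B_R}\left(|\nabla u|^Q+|u|^Q\right)d\xi\right)^{1/Q}+\frac CR,
\]
which is less than $1$ for large $R$. Moreover,
\[
F(u_k)\le\int_{B_{2R}}\Phi(\alpha|u_k|^{Q'})\,d\xi+F((1-\chi_R)u_k).
\]
Use (i) for the first term and \eqref{hom} for the second. Letting $k\to\infty$ and then $R\to\infty$, we get $S\le F(u)+(1-\|u\|^Q)S$, that is, $F(u)\ge\|u\|^QS$.

If $0<\|u\|<1$, the series for $\Phi$ gives $F(u)<\|u\|^QF(u/\|u\|)\le\|u\|^QS$, a contradiction. Hence $\|u\|=1$ and $F(u)=S$.
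\end{proof}

\begin{remark}
We do not know the numerical value of $\cK$. We also do not know whether Theorem \ref{T3} holds for $\beta=0$ without the density condition in (A). That condition is used only in Step 3 of the proof of Theorem \ref{T2}, to keep the concentration point off the boundary.
\end{remark}

\end{document}
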